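# An exact formula for Cayley derangements and a sharp law for short cycles of exchangeable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerbai and Claesson proved that the proportion of fixed-point-free Cayley permutations tends to $1/e$, and found the first correction term. We give a nearest-integer formula for the number of these objects, and with it the complete asymptotic expansion. We then extend the limit theorem to every random map with exchangeable values and to all short cycles simultaneously, with matching upper and lower error bounds. For Cayley permutations we determine the error asymptotically in every range of cycle lengths. We also settle two problems posed by Cerbai and Claesson.

## 1. Introduction

A *Cayley permutation* is a map $f:[n]\to[n]$ whose image is $[k]$ for some $k$. Let $a_n$ be their number (the Fubini number), let $D_n$ be the number without fixed points, and put $p_n=D_n/a_n$. We write $d_n$ for the ordinary derangement numbers, $H_b$ for the harmonic numbers, $(n)_k$ for the falling factorial, $\gamma$ for Euler's constant, and $\rho=\log 2$.

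### Previous results

Cerbai and Claesson [4] expressed $D_n$ as a double sum of derangement numbers and differences of $r$-Stirling numbers. They deduced
$$e\,p_n=1-\frac{\rho}{2n}+o(1/n),\tag{1}$$
and hence $(1-1/n)^n<p_n<d_n/n!$ for large $n$. To my knowledge these are the best known results on $D_n$.

For uniform permutations, Arratia and Tavaré [2] showed that the counts of cycles of length at most $b$ are asymptotically independent Poisson variables, in total variation, exactly when $b=o(n)$. For parking functions, Paguyo [10] proved a Poisson approximation with error $O(b^4/(n-b))$, which covers $b=o(n^{1/4})$; see also Paguyo and Yin [11]. Hansen and Jaworski [8] gave exact formulas for cyclic points of maps with exchangeable in-degrees. Recent work on cycles and fixed points of multiset permutations includes [3, 14].

### New results

Define rational numbers $c_k$ by
$$e(1-x)^{1/x}=1-\sum_{k\ge1}c_kx^k=1-\frac x2-\frac{5x^2}{24}-\frac{5x^3}{48}-\frac{337x^4}{5760}-\cdots .$$
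The first theorem is the analogue of the fact that $d_n$ is the integer nearest to $n!/e$.

**Theorem 1.** *For every $n\ge1$, $D_n$ is the integer nearest to*
$$\frac1e\Bigl(a_n-\sum_{k=1}^{n-1}c_k\,a_{n-k}\Bigr).\tag{2}$$
*Consequently*
$$e\,p_n=1-\sum_{k=1}^{n-1}\frac{c_k\rho^k}{(n)_k}+O(9^{-n}).\tag{3}$$
*Moreover, $(1-1/n)^n<p_n<d_n/n!$ for every $n\ge2$, and $p_n$ is strictly increasing for $n\ge3$.*

For example, (2) equals $1616.94\ldots$ when $n=6$, and $D_6=1617$. Truncating (3) extends (1) to all orders:
$$e\,p_n=1-\frac{\rho}{2n}-\frac{5\rho^2}{24n^2}-\frac{5\rho^2(2+\rho)}{48n^3}+O(n^{-4}).$$

Call a random map $f:[n]\to[n]$ *exchangeable* if the law of the word $f(1)\cdots f(n)$ is invariant under permuting positions. The uniform law on any family of words closed under rearrangement is an example. This includes Cayley permutations, endofunctions, parking functions, and the uniform permutation $\sigma_n$ of $[n]$.

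Let $C=(C_1,\dots,C_b)$, where $C_j$ is the number of $j$-cycles of $f$. Let $Z=(Z_1,\dots,Z_b)$ have independent Poisson coordinates with $\mathbb EZ_j=1/j$, and put $S=\sum_{j\le b}jZ_j$. We study
$$\Phi_b(f)=1-e^{H_b}\,\mathbb P(C=0),\qquad \Delta_b(f)=d_{\rm TV}(C,Z).$$
For a uniform Cayley permutation, $\Phi_1=1-ep_n$.

**Theorem 2.** *Let $f$ be an exchangeable map on $[n]$ and let $1\le b<n$. Put*
$$\alpha=\mathbb P(f\text{ is bijective}),\qquad \beta=\mathbb P\bigl(f(1),\dots,f(b+1)\text{ are not all distinct}\bigr).$$

*(a) We have*
$$(3-e)\,\beta\ \le\ \Phi_b(f)-\alpha\,\Phi_b(\sigma_n)\ \le\ \beta,$$
*and both constants are best possible.*

*(b) With absolute implied constants,*
$$\Delta_b(f)\asymp\beta+\alpha\,\Delta_b(\sigma_n).$$

Both $\Phi_b(\sigma_n)$ and $\Delta_b(\sigma_n)$ are $O(2^{-n/b})$ by Lemma 7. So for any sequence of exchangeable maps and any $b=o(n)$,
$$\mathbb P(C=0)\sim e^{-H_b}\iff\Delta_b(f)\to0\iff\beta\to0 .$$
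In particular, **the probability of having no fixed point tends to $1/e$ if and only if $\mathbb P(f(1)=f(2))\to0$.** The limit theorem of [4] is the special case in which this collision probability is $a_{n-1}/a_n$.

The next theorem uses two classical objects. The Dickman variable $X$ is defined by $\mathbb Ee^{-tX}=\exp\int_0^1(e^{-tx}-1)\,dx/x$. Buchstab's function is defined by $\omega(u)=0$ for $u\le1$ and $u\omega(u)=1+\int_0^{u-1}\omega$ for $u>1$.

**Theorem 3.** *Let $f$ be a uniform Cayley permutation and $\tau=\log2$, or a uniform endofunction or parking function and $\tau=1$. Let $1\le b<n$.*

*(a) Uniformly in $b$,*
$$\Phi_b(f)=\frac{\tau b(b+1)}{4n}+O\Bigl(\frac{b^4}{n^2}\Bigr),\qquad \Delta_b(f)=\frac{\tau\kappa_b}{n}+O\Bigl(\frac{b^4}{n^2}\Bigr),$$
*where $\kappa_b=\frac14\mathbb E\bigl|(S-b)^2-S-\binom b2\bigr|\asymp b^2$.*

*(b) Suppose $n\to\infty$ and $\tau b^2/n\to\lambda\in(0,\infty)$. Put*
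$$h(x)=\lambda xe^{-\lambda x^2/2},\qquad L(x)=e^\gamma\Bigl(h(x)+\int_1^\infty h(x+u)\,\omega(u)\,du\Bigr).$$
*Then $\Phi_b(f)\to1-L(0)$ and $\Delta_b(f)\to\mathbb E(1-L(X))_+$.*

*(c) If $b^2/n\to\infty$, then $\Phi_b(f)\to1$ and $\Delta_b(f)\to1$.*

In these three models, Theorems 2 and 3 show that $\Delta_b\to0$ exactly when $b=o(\sqrt n)$. For parking functions this improves the range in [10]. That paper uses Poisson means $\mathbb EC_j$ instead of $1/j$, which changes the distance by only $O(b^2/n)$.

The last theorem answers a question in [4, §9].

**Theorem 4.** *The mean number of cycles of a uniform Cayley permutation of $[n]$ is*
$$\frac12\Bigl(\log\frac{2n}{\log2}+\gamma\Bigr)+o(1).$$

Section 7 also gives the bijective proof requested in [4, §8].

## 2. Cycles and first repeats

We use a bijection of Foata and Fuchs [5], and include its proof for completeness. For earlier probabilistic uses of this kind of coding, see [1, 8, 12].

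**Lemma 5.** *There is a bijection $W$ from maps $[n]\to[n]$ to words in $[n]^n$ with the following properties. The word $W(f)$ is a rearrangement of $f(1)\cdots f(n)$. Its longest prefix with distinct letters is $f(x_1)\cdots f(x_r)$, where $x_1<\dots<x_r$ are the cyclic points of $f$.*

*Proof.* Start with $f(x_1)\cdots f(x_r)$. For each point $\ell$ outside the image of $f$, in increasing order, append $f^t(\ell)f^{t-1}(\ell)\cdots f(\ell)$. Here $t\ge1$ is least such that $f^t(\ell)$ has already been written.

The paths $\ell,f(\ell),\dots,f^{t-1}(\ell)$ partition the noncyclic points, so each $v\in[n]$ contributes the letter $f(v)$ once. The appended segments begin exactly at the letters that repeat an earlier letter, and the points $\ell$ are the missing letters. Thus $f$ can be recovered from $W(f)$. So $W$ is injective, and hence bijective. ∎

Let $f$ be exchangeable, and let $T$ be the largest $r\le n$ such that $f(1),\dots,f(r)$ are distinct. The word $W(f)$ has the same law as $f(1)\cdots f(n)$. Reordering the longest prefix with distinct letters preserves both its length and the probability of the word. Therefore
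$$\text{the cycle type of }f\text{ has the law of the cycle type of }\sigma_T,\tag{4}$$
where the permutations $\sigma_r$ are independent of $T$.

The next lemma is the only further consequence of exchangeability that we need.

**Lemma 6.** *We have $\mathbb P(T=n)=\alpha$ and $\mathbb P(T=r)=rq_r$ for $1\le r<n$, where $q_1\ge q_2\ge\dots\ge q_{n-1}\ge0$.*

*Proof.* For $r<n$, split the event $T=r$ according to which of the first $r$ letters equals $f(r+1)$. By exchangeability each part has probability
$$q_r=\mathbb P\bigl(f(1)=f(2),\text{ and }f(2),\dots,f(r+1)\text{ are distinct}\bigr).$$
These events decrease with $r$. ∎

Put $q_r=0$ for $r\ge n$ and $\beta_k=\sum_{r\le k}rq_r$, so that $\beta=\beta_b$. The ratio $\beta_k/\binom{k+1}2$ is a weighted average of $q_1,\dots,q_k$, and Lemma 6 gives
$$\beta_k\Big/\tbinom{k+1}2\ \text{ is nonincreasing in }k\ge1.\tag{5}$$

**An urn model.** The variable $T$ depends only on the partition of $[n]$ into fibres of $f$. A partition with $k$ blocks arises from $k!$ Cayley permutations and from $(m)_k$ maps $[n]\to[m]$. Summing the identity $\sum_{m\ge0}(m)_k2^{-m-1}=k!$ over partitions gives the classical formula [7]
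$$a_n=\sum_{m\ge1}m^n2^{-m-1}\qquad(n\ge1).\tag{6}$$
The same identity shows that the fibre partition of a uniform Cayley permutation has the law of the fibre partition of $n$ uniform draws, with replacement, from $[M]$, where
$$\mathbb P(M=m)=m^n2^{-m-1}/a_n.\tag{7}$$
This is the ordered analogue of Stam's urn model for set partitions [13]. Note that $\mathbb EM^j=a_{n+j}/a_n$ for integers $j>-n$.

## 3. Proof of Theorem 1

**The coefficients.** The function $F(x)=e\exp(x^{-1}\log(1-x))$ is analytic and bounded on $\mathbb C\setminus[1,\infty)$. Its boundary values on the cut are $F(x\pm i0)=e(x-1)^{1/x}e^{\mp i\pi/x}$. Moving Cauchy's contour onto the cut gives
$$c_k=\frac e\pi\int_1^\infty(x-1)^{1/x}\sin(\pi/x)\,\frac{dx}{x^{k+1}}>0 .$$
Since $F(1^-)=0$, we also have $\sum_kc_k=1$.

**The nearest-integer formula.** By (4),
$$p_n=\mathbb E[d_T/T!]=\sum_{r=0}^n\frac{(-1)^r}{r!}\,\mathbb P(T\ge r).$$
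For $r\le n$ the urn model gives $\mathbb P(T\ge r)=\mathbb E[(M)_r/M^r]$. Hence
$$D_n=\sum_{m\ge1}2^{-m-1}\sum_{r=0}^n(-1)^r\binom mr m^{n-r}.$$
Extending the inner sum to all $r\ge0$ produces
$$A_n=\sum_{m\ge1}2^{-m-1}m^n(1-1/m)^m .$$
The added terms alternate in sign and are nonincreasing in absolute value, so
$$|D_n-A_n|\le\sum_{m\ge1}\frac{2^{-m-1}}m\binom m{n+1}=\frac1{n+1}\sum_{m\ge1}2^{-m-1}\binom{m-1}n=\frac1{2(n+1)}.$$
Now substitute $e(1-1/m)^m=1-\sum_kc_km^{-k}$, which is valid also at $m=1$, and use (6):
$$eA_n=a_n-\sum_{k=1}^{n-1}c_ka_{n-k}-\sum_{k\ge n}c_k\sum_{m\ge1}2^{-m-1}m^{n-k}.$$
The last double sum lies in $[0,\frac12]$. Thus $D_n$ differs from (2) by at most $\frac14+\frac1{2e}<\frac12$.

**The expansion.** Partial fractions for the exponential generating function $1/(2-e^z)$ give $a_j=\frac{j!}2\sum_{\ell\in\mathbb Z}(\rho+2\pi i\ell)^{-j-1}$ for $j\ge1$. Since $\rho/2\pi<1/9$ and $2\zeta(2)<4$,
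$$a_j=\frac{j!}{2\rho^{j+1}}(1+\varepsilon_j),\qquad|\varepsilon_j|\le4\cdot9^{-j-1}.\tag{8}$$
So $a_{n-k}/a_n=\frac{\rho^k}{(n)_k}\bigl(1+O(9^{k-n})\bigr)$ uniformly for $k<n$. Since $(n)_k\ge k!$, these errors sum to $O(9^{-n})$. Also $1/a_n=O(9^{-n})$, and (3) follows.

**The inequalities.** The values $p_2,\dots,p_5$ are $\frac13,\frac4{13},\frac13,\frac{184}{541}$, which settles the small cases. Let $n\ge5$, and put
$$x_n=\frac{a_{n-1}}{a_n},\qquad t_n=\sum_{k<n}c_k\frac{a_{n-k}}{a_n}.$$
By (8), $|x_n-\rho/n|\le9^{-n}$. Together with $x_4=13/75$, this gives $0.69<nx_n<0.7$ and $x_{n-1}<0.175$. Since $c_1=\sum_{k\ge2}c_k=\frac12$,
$$\frac{0.34}n<\frac{x_n}2\le t_n\le\frac{x_n(1+x_{n-1})}2<\frac{0.42}n .$$
From $a_5=541$ and $a_{n+1}\ge2a_n$ we get $a_n\ge18n(n+1)$. Hence
$$|ep_n-1+t_n|<\frac e{2a_n}<\frac{0.08}{n(n+1)}.\tag{9}$$
It follows that
$$e\Bigl(1-\frac1n\Bigr)^n<1-\frac1{2n}<ep_n<1-\frac{0.32}n<1-\frac e{(n+1)!}<\frac{e\,d_n}{n!}.$$

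By (6) and Cauchy–Schwarz, $(a_j)$ is log-convex. So each ratio $a_{n-k}/a_n$ is nonincreasing in $n$, and
$$t_n-t_{n+1}\ge\frac{x_n-x_{n+1}}2-\frac1{a_{n+1}}\ge\frac{\rho/2-1/18}{n(n+1)}-9^{-n}>\frac{0.28}{n(n+1)}.$$
Applying (9) at $n$ and $n+1$ gives $p_{n+1}>p_n$. ∎

## 4. Permutations without short cycles

Fix $b\ge1$. Let $\nu_m$ be the probability that $\sigma_m$ has no cycle of length at most $b$, with $\nu_0=1$ and $\nu_m=0$ for $m<0$. Put
$$y_m=1-e^{H_b}\nu_m .$$
Thus $y_0<0$, and $y_m=1$ for every other $m\le b$.

By Cauchy's formula, $\sigma_r$ has cycle counts $\mathbf k=(k_1,\dots,k_b)$ with probability $\mathbb P(Z=\mathbf k)e^{H_b}\nu_{r-s}$, where $s=\sum jk_j$. Define $\psi(s)=\mathbb Ey_{T-s}$. Then (4) gives
$$\Phi_b(f)=\psi(0),\qquad\Delta_b(f)=\tfrac12\mathbb E|\psi(S)|=\mathbb E\,\psi(S)_+.\tag{10}$$

The cycle of $\sigma_m$ containing $1$ has uniformly distributed length, so
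$$m\nu_m=1+\sum_{i=b+1}^{m-b-1}\nu_i\qquad(m>b).\tag{11}$$
Also $\sum_m\nu_mz^m=G(z)/(1-z)$, where
$$G(z)=\exp\Bigl(-\sum_{j\le b}z^j/j\Bigr)=\sum_mg_mz^m.$$

Stronger decay estimates than the following are known (see [2]), but these suffice.

**Lemma 7.** *For $m,r\ge1$,*
$$\nu_m\le\frac1{b+1},\qquad|y_m|\le32\cdot2^{-m/b},\qquad\Delta_b(\sigma_r)\le87\cdot2^{-r/b}.$$
*For integers $s\ge0$,*
$$\sum_{r\ge1}r\,y_{r-s}=Q(s):=\tfrac12\Bigl((s-b)^2-s-\tbinom b2\Bigr).\tag{12}$$

*Proof.* The first bound follows from (11) by induction. Differentiating $G$ gives
$$mg_m=-\sum_{j=1}^bg_{m-j}=\nu_{m-b-1}-\nu_{m-1}.$$
Thus $|g_m|\le b^{-2}$ for $m\ge b+2$, and $|g_m|\le\frac12\max_{1\le j\le b}|g_{m-j}|$ for $m\ge2b+2$. By induction, $|g_m|\le8b^{-2}2^{-m/b}$ for $m\ge b+2$.

Since $y_m=e^{H_b}\sum_{k>m}g_k$ and $e^{H_b}\le eb$, we get
$$|y_m|\le\frac{8e}{\log2}\,2^{-m/b}\le32\cdot2^{-m/b}\qquad(m>b).$$
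The final bound is trivial for nonzero $m\le b$, including negative $m$. Using $y_0<0$, and $2^x-1\le x$ on $[0,1]$, we obtain
$$\Delta_b(\sigma_r)=\mathbb E(y_{r-S})_+\le32\cdot2^{-r/b}\exp\sum_{j\le b}\frac{2^{j/b}-1}j\le32e\cdot2^{-r/b}.$$

For (12), put $G_s(z)=z^sG(z)$. Then $y_{r-s}=G_s(1)^{-1}\sum_{m>r}[z^m]G_s$, so the sum in (12) is $G_s''(1)/(2G_s(1))$. The first two derivatives of $\log G_s$ at $1$ are $s-b$ and $-s-\binom b2$. ∎

The numbers $y_r$ change sign. The main step towards Theorem 2(a) is that their weighted partial sums stay positive, with bounds uniform in $b$.

**Lemma 8.** *Let $N=\binom{b+1}2$ and $\Sigma_k=\sum_{r=1}^kry_r$. For all $k\ge b$,*
$$(3-e)N\le\Sigma_k\le N.$$

*Proof.* **Step 1: a maximum principle.** Put $u_m=my_m$ and $V_k=\Sigma_k-N/2$. Since $Q(0)=N/2$, we have $V_k\to0$. By (11),
$$u_{j+b+1}-u_{j+b}=y_j\qquad(j\ge1).$$
We claim that
$$V_{j+b+1}+V_j-(j+1)u_{j+b+1}=0\qquad(j\ge0).$$
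This holds at $j=0$ because $\Sigma_b=N$. Passing from $j-1$ to $j$ changes the left side by $u_j-j(u_{j+b+1}-u_{j+b})=0$, which proves the claim.

Substituting $u_{j+b+1}=V_{j+b+1}-V_{j+b}$ gives, for $j\ge1$,
$$\frac{V_j}{j(j+1)}=\frac{V_{j+b+1}}{j+1}-\frac{V_{j+b}}j.$$
Summing, we find
$$V_{j+b}=-\sum_{i\ge j}\frac j{i(i+1)}\,V_i.\tag{13}$$
The weights in (13) are positive and sum to $1$, and $V_i\to0$. So $|V_{j+b}|<\max_{i\ge j}|V_i|$ unless this maximum is zero. Therefore, for every $K\ge1$,
$$\max_{k\ge K}|V_k|=\max_{K\le k<K+b}|V_k|.\tag{14}$$

**Step 2: the case $b=1$.** Here $N=\Sigma_1=1$ and $\Sigma_2=3-e$. By (14) with $K=2$, we have $|V_k|\le e-\frac52$ for $k\ge2$. This proves the lemma for $b=1$.

**Step 3: the case $b\ge2$.** Put
$$B=b+\tfrac12,\qquad\eta=e^{H_b}/B,\qquad\mu=B^2/(2N).$$
Then $1<\mu\le\frac{25}{24}$. Since $\log\frac{b+3/2}{b+1/2}>\frac1{b+1}$, the number $\eta$ decreases with $b$, and
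$$1.78<e^\gamma<\eta\le\tfrac25e^{3/2}<1.8 .$$
By (11) and Lemma 7, $1\le m\nu_m\le1+(m-2b-1)_+/B$ for $m>b$. Write $k=b+tB$ and sum $u_m=m-\eta B\,m\nu_m$ over $b<m\le k$. We use
$$\sum_{b<m\le k}m=\frac{B^2}2(t^2+2t),\qquad\sum_{b<m\le k}(m-2b-1)_+\le\frac{B^2}2(t-1)_+^2 .$$
The result is
$$\mu\,t(2\eta-2-t)\le1-\frac{\Sigma_k}N\le\mu\bigl[t(2\eta-2-t)+\eta(t-1)_+^2\bigr].$$
For $0\le t\le\frac54$ this implies
$$0\le t(1.56-t)\le1-\frac{\Sigma_k}N\le\frac{25}{24}\bigl[t(1.6-t)+1.8(t-1)_+^2\bigr]\le\frac23.\tag{15}$$
For the last inequality, the bracket is at most $0.64$ on $[0,1]$. On $[1,\frac54]$ it is convex, with endpoint values $0.6$ and $0.55$. Since $\frac13>3-e$, the lemma holds for $t\le\frac54$.

Take $K=b+\lceil B/4\rceil$. Every $k$ with $K\le k<K+b$ has $\frac14\le t\le\frac54$, where $t(1.56-t)>0.32$. By (15), $|V_k|\le0.18N$ for these $k$, and by (14) the same holds for all $k\ge K$. Since $0.18<e-\frac52$, the proof is complete. ∎

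## 5. Proof of Theorem 2

**Part (a).** Put $w_k=q_k-q_{k+1}$, which is nonnegative by Lemma 6. By (10) and summation by parts,
$$\Phi_b(f)-\alpha\Phi_b(\sigma_n)=\sum_{r<n}rq_ry_r=\sum_{k<n}w_k\Sigma_k,\qquad\beta=\sum_{k<n}w_k\binom{\min(k,b)+1}2 .$$
For $k\le b$ we have $\Sigma_k=\binom{k+1}2$, and for $k\ge b$ Lemma 8 applies. Comparing the two sums term by term proves the inequalities.

A constant map attains the upper bound. For the lower bound, take $b=1$ and a uniform rearrangement of $1122$. Then $\alpha=0$, $\beta=\frac13$ and $\mathbb P(C_1=0)=\frac13$, so equality holds.

**Part (b).** Write $\Delta=\Delta_b(f)$ and $\xi=\alpha\Delta_b(\sigma_n)$. By Lemma 6, $q_r\le\beta/N$ for $r\ge b$. So (4), the triangle inequality and Lemma 7 give
$$|\Delta-\xi|\le\sum_{r<n}rq_r\,\Delta_b(\sigma_r)\le\beta+\frac{87\beta}N\sum_{r>b}r2^{-r/b}\le A\beta\tag{16}$$
for an absolute constant $A$. It remains to prove $\beta=O(\Delta)$, since (16) then also gives $\xi=O(\Delta)$.

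For $0<\theta<1$ use the test function
$$\varphi(\mathbf k)=\prod_{j\le b}(1-\theta j/b)^{k_j}\in[0,1].$$
Let $U_s$ be a sum of $s$ independent uniform elements of $[b]$, independent of $T$. The cycle index formula gives
$$\mathbb E\varphi(C(\sigma_r))=[z^r]\frac{\exp\bigl(-\frac\theta b\sum_{j\le b}z^j\bigr)}{1-z}=\sum_{s\ge0}\frac{(-\theta)^s}{s!}\,\mathbb P(U_s\le r),$$
while $\mathbb E\varphi(Z)=e^{-\theta}$. With $v_s=\mathbb P(T<U_s)$, we obtain
$$\Delta\ge\Bigl|\sum_{s\ge1}\frac{(-\theta)^s}{s!}\,v_s\Bigr|.\tag{17}$$

By (5),
$$v_s\le\beta_{sb}+\alpha\,\mathbb P(U_s>n)\le s^2\beta+\alpha\,\mathbb P(U_s>n).$$
If $s$ is Poisson with mean $1$, then $U_s$ has the law of $\sum_{j\le b}jZ_j'$, where the $Z'_j$ are independent Poisson variables of mean $1/b$. This sum is stochastically dominated by $S$. Also $\mathbb P(S>n)\le\Delta_b(\sigma_n)$, because $\sum_jjC_j(\sigma_n)\le n$. Hence
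$$\sum_{s\ge1}\frac{v_s}{s!}\le2e\beta+e\xi\le2e(\beta+\xi).$$

If $b\ge2$, then (5) gives
$$v_1=\frac1b\sum_{j=1}^b\beta_{j-1}\ge\frac\beta{bN}\binom{b+1}3=\frac{b-1}{3b}\,\beta\ge\frac\beta6 .$$
If $b=1$, then $v_1=0$ and $v_2=\beta$. Isolate the term $s=1$ in (17) when $b\ge2$, and the term $s=2$ when $b=1$. In both cases,
$$\theta^{-2}\Delta\ge\frac\beta6-2e\theta(\beta+\xi)\ge\frac\beta6-2e\theta\bigl((A+1)\beta+\Delta\bigr),$$
where the second inequality uses (16). Choosing $\theta=1/(24e(A+1))$ gives $(\theta^{-2}+2e\theta)\Delta\ge\beta/12$. ∎

## 6. Proof of Theorem 3

In all three models, the fibre partition has the law of that of $n$ draws from $[M]$.

- For Cayley permutations, $M$ is given by (7).
- For endofunctions, $M=n$.
- For parking functions, $M=n+1$. Indeed, by Pollak's argument [6], each orbit of $(\mathbb Z/(n+1))^n$ under adding a constant contains exactly one parking function, and adding a constant preserves fibres.

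In each case, using (8) for the first,
$$\mathbb EM^{-1}=\frac\tau n+O(n^{-2}),\qquad\mathbb EM^{-2}\sim\frac{\tau^2}{n^2},\qquad q_r=\mathbb E\frac{(M)_r}{M^{r+1}}\quad(r<n).\tag{18}$$

**Part (a).** Since $0\le q_1-q_r\le\binom r2\mathbb EM^{-2}$ for $r<n$, we have
$$\mathbb P(T=r)=\frac{\tau r}n+O\Bigl(\frac{r^3}{n^2}\Bigr).$$
This estimate also holds, trivially, for $r\ge n$. By (12),
$$\psi(s)=\frac\tau nQ(s)+O\Bigl(n^{-2}\sum_{r\ge1}r^3|y_{r-s}|\Bigr).$$
By Lemma 7, both $|y_r|$ and $\mathbb E|y_{r-S}|=2\Delta_b(\sigma_r)$ are $O(2^{-r/b})$. Since $\sum_rr^32^{-r/b}=O(b^4)$, both formulas follow from (10).

For fixed $b$ and $n\to\infty$ we have $\beta\sim\tau N/n$. Theorem 2(b) therefore gives $\kappa_b\asymp N\asymp b^2$, with absolute constants.

**Part (b).** We need three limits.

First, (18) shows that $n/M\to\tau$ in $L^2$. If $r/b\to x\in[0,\infty)$, then $(M)_r/M^r$ lies in $[0,1]$ and tends to $e^{-\lambda x^2/2}$ in probability. Hence
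$$b\,\mathbb P(T=r)\to h(x).$$
By Scheffé's lemma, $T/b$ converges in law to a variable with density $h$.

Second, $b\nu_m\to\omega(u)$ whenever $m\ge1$ and $m/b\to u\in[0,\infty)\setminus\{1\}$. This is immediate for $u<1$. For $u>1$ it follows from (11) by induction on $\lceil u\rceil$, using bounded convergence and the bound $b\nu_i\le1$ for $i\ge1$.

Third, $S/b\to X$ in law, because $\log\mathbb Ee^{-tS/b}=\sum_{j\le b}(e^{-tj/b}-1)/j$ is a Riemann sum for the integral defining $X$.

By the first two limits and bounded convergence, whenever $s/b\to x\in[0,\infty)$,
$$1-\psi(s)=\frac{e^{H_b}}b\Bigl(b\,\mathbb P(T=s)+\mathbb E[b\nu_{T-s};\,T>s]\Bigr)\to L(x).$$
Taking $s=0$ gives the limit of $\Phi_b$. Since $0\le\psi_+\le1$, the limit of $\Delta_b$ follows from (10), the third limit and the extended continuous mapping theorem.

**Part (c).** The first limit in (b) shows that $T/\sqrt n$ is tight, so now $T/b\to0$ in probability. By Lemma 7,
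$$0\le1-\Phi_b(f)=e^{H_b}\,\mathbb E\nu_T\le e\,\mathbb P(T>b)\to0 .$$
By (4), $b^{-1}\sum_jjC_j\to0$ in probability. On the other hand $S/b\to X$ in law, and $X>0$ almost surely because its Laplace transform vanishes at infinity. Hence $\Delta_b(f)\to1$. ∎

## 7. Two problems of Cerbai and Claesson

### Proof of Theorem 4

By (4), the mean number of cycles is $\mathbb EH_T$. Continue the draws from the urn (7) indefinitely, and let $T^*\le M$ be the number of draws before the first repeat. Then $T=\min(T^*,n)$. By Cauchy–Schwarz and (8),
$$0\le\mathbb EH_{T^*}-\mathbb EH_T\le\mathbb E[M;\,T=n]\le\Bigl(\frac{a_{n+2}}{a_n}\cdot\frac{n!}{a_n}\Bigr)^{1/2}\to0 .$$

By (4) again, $\mathbb E[H_{T^*}\mid M=m]$ is the mean number of cycles of a uniform endofunction of $[m]$. Kruskal [9] proved that this is $\frac12(\log 2m+\gamma)+o(1)$ as $m\to\infty$. Since $M\to\infty$ in probability,
$$\mathbb EH_T=\tfrac12(\log2+\mathbb E\log M+\gamma)+o(1).$$
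Finally, Jensen's inequality gives
$$\log\frac{a_n}{a_{n-1}}=-\log\mathbb EM^{-1}\le\mathbb E\log M\le\log\mathbb EM=\log\frac{a_{n+1}}{a_n}.$$
Both ends equal $\log(n/\rho)+o(1)$ by (8). ∎

### A bijective proof

A *Cayley forest* is a Cayley permutation whose cycles are all fixed points, called roots. For a species $R$, let $\mathrm{Cay}_R$ consist of Cayley forests with an $R$-structure on the roots. In [4, §8] the authors ask for a combinatorial proof of their identity
$$2\,\mathrm{Cay}_R=\sum_{r\ge0}R_r\odot(1+E^r\,\mathrm{Bal}^r).$$
Here $E$ is the species of sets, $\mathrm{Bal}$ is the species of ballots (ordered set partitions), and $\odot$ is the ordinal product.

Consider structures of size $n$ with $r$ roots, and transport the $R$-structure to $[r]$ by the increasing bijection. The cases $r=0$ and $r=n$ are immediate. For $1\le r<n$ we need a bijection between the following two sets:

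- Cayley forests on $[n]$ with $r$ roots, each taken with a sign $\pm$;
- $r$-tuples of pairs (set, ballot), where all $2r$ underlying sets are disjoint, possibly empty, and have union $\{r+1,\dots,n\}$.

By Lemma 5, $W$ maps these forests bijectively onto the Cayley permutations whose longest prefix with distinct letters is increasing and has length $r$. Listing the fibres of such a word in order of value gives a ballot of the form
$$\mathcal B_0\ \ (\{1\}\cup I_1)\ \ \mathcal B_1\ \cdots\ (\{r\}\cup I_r)\ \ \mathcal B_r,$$
where the $\mathcal B_j$ are ballots and $r+1\in I_i$ for some $i$. Every ballot of this form occurs once.

For $j\ne i$, let the $j$th pair be $(I_j,\mathcal B_j)$. Concatenate the remaining pieces into the nonempty ballot $\mathcal B^*=\mathcal B_0\,I_i\,\mathcal B_i$. For the sign $+$, let the $i$th pair be $(\emptyset,\mathcal B^*)$. For the sign $-$, let it consist of the first block of $\mathcal B^*$ and the ballot of the remaining blocks.

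To invert the map, locate the pair containing $r+1$, which determines $i$. Whether the set in that pair is empty determines the sign, and then $\mathcal B^*$. The block of $\mathcal B^*$ containing $r+1$ is $I_i$, and it separates $\mathcal B_0$ from $\mathcal B_i$. This inverse is defined on every tuple, so the map is a bijection. ∎
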